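\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\title{A singlet-independent sum rule for weak radiative hyperon decays
and the $\Xi^0\to\Lambda\gamma$ asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a sum rule connecting the $\Sigma^+\to p\gamma$,
$\Xi^0\to\Sigma^0\gamma$ and $\Xi^0\to\Lambda\gamma$ amplitudes of the chiral
pole model. Ground-state poles and all $SU(3)$ singlets, such as
$\Lambda(1405)$, drop out of it. With its coefficient taken from
photoproduction off nucleons, it gives
$\alpha(\Xi^0\to\Lambda\gamma)=-0.75\pm0.09\pm0.12$.
When the absorptive parts required by unitarity are added, four fitted
parameters describe all ten measured rates and asymmetries
($\chi^2=6.4$ for six degrees of freedom), with Hara's theorem satisfied.
\end{abstract}

\section{Introduction}

Hara's theorem \cite{Hara} forbids a parity-violating $\Sigma^+\to p\gamma$
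amplitude in exact $SU(3)$. Yet the measured asymmetry of this decay is
$-0.69\pm0.05$ \cite{PDG}. Describing this number together with the data on the
other weak radiative hyperon decays (WRHD's) has proved difficult (for reviews
see refs.~\cite{LZ,Shi25}).

In the pole model of Gavela et al.~\cite{Orsay}, and in its chiral version by
Borasoy and Holstein (BH) \cite{BH}, parity violation comes from intermediate
$1/2^-$ baryons. \.Zenczykowski \cite{Zen00} noticed that BH had left out the
$SU(3)$-singlet $\Lambda(1405)$. He fixed its contribution by the
$SU(6)\times O(3)$ symmetry of the quark model and found
$\alpha(\Xi^0\to\Lambda\gamma)\approx-1$, with a rate about twice the observed
one. The sign was later confirmed \cite{NA48,BESXL}, the present value being
$-0.72\pm0.05$. The same analysis gave a large negative $\Lambda\to n\gamma$
asymmetry, whereas BESIII finds $-0.16\pm0.11$ \cite{BESL}. The later
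broken-$SU(3)$ model of ref.~\cite{Zen06} also disagrees with this measurement
\cite{Shi22}.

Two more recent analyses come closer to the data. Shi et al.~\cite{Shi22} use
covariant chiral perturbation theory with one parity-violating counterterm and
a free parity-conserving amplitude for each decay, i.e.\ six parameters for the
five observed decays. They describe four decays, but obtain
$\alpha(\Sigma^+\to p\gamma)$ between $-0.32$ and $-0.27$ \cite{Shi25}.
Chen et al.~\cite{Chen} fit all ten observables in broken $SU(3)$ with eight
parameters ($\chi^2/{\rm d.o.f.}=0.98$). Their amplitudes are real, however,
although unitarity requires large imaginary parts in two of the decays
\cite{Farrar,KS}.

In the present paper we show that the singlet contribution need not be
estimated, because it can be eliminated. This leads to a sum rule which
determines the sign and size of the $\Xi^0\to\Lambda\gamma$ asymmetry without
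$SU(6)\times O(3)$ and without fitting resonance couplings to nonleptonic
decays. We then add the absorptive parts and describe all five decays with half
the number of parameters of ref.~\cite{Chen}. These are results within the pole
model, whose accuracy is discussed at the end of Section~5.

\section{Intermediate states and the sum rule}

We define the parity-conserving amplitude $a$ and the parity-violating
amplitude $b$ as in ref.~\cite{Shi22}. For photon energy $k$,
\begin{equation}
\Gamma=\frac{e^2G_F^2}{\pi}k^3N,\qquad N=|a|^2+|b|^2,\qquad
\alpha=\frac{2\,{\rm Re}(ab^*)}{N}.
\label{obs}
\end{equation}
We write $F^+={\rm Re}\,a$ and $F^-={\rm Re}\,b$. In the pole model these are
sums over spin-1/2 baryons $j$ of parity $\eta=\pm1$:
\begin{equation}
F^\eta(i\to f)=\sum_j\left[\frac{C_{fj}h_{ji}}{m_j-m_i}
+\eta\,\frac{h_{fj}C_{ji}}{m_j-m_f}\right].
\label{pole}
\end{equation}
Here $C$ is the photon vertex and $h$ the weak vertex. The relative sign $\eta$
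follows from hermiticity and $CP$ invariance, and it guarantees Hara's theorem
\cite{BH,Zen06}.

As in refs.~\cite{BH,Zen00}, the vertices are $SU(3)$ symmetric, the weak
Hamiltonian is an octet, and the intermediate states are octets or singlets.
(Decuplets do not contribute to $W$-exchange \cite{Orsay}.) We allow any number
of multiplets of either parity.

With the usual octet-matrix phases, the $U$-spin singlet and the central member
of the $U$-spin triplet are
\begin{equation}
S=\tfrac12(\Lambda+\sqrt3\,\Sigma^0),\qquad
T=\tfrac12(\Sigma^0-\sqrt3\,\Lambda).
\end{equation}
The photon vertex between two octets is diagonal in this basis. It equals $C_p$
on $(p,\Sigma^+)$, $C_n$ on $(n,T,\Xi^0)$, $-C_n$ on $S$, and $-C_p-C_n$ on
$(\Sigma^-,\Xi^-)$. The weak vertex maps the octet matrix $B$ to
$d\{\lambda,B\}+f[\lambda,B]$, where $\lambda=(\lambda_6+i\lambda_7)/2$. Its
matrix elements are
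\begin{equation}
\begin{gathered}
h_{p\Sigma^+}=d-f,\qquad h_{\Sigma^-\Xi^-}=d+f,\\
h_{nT}=-h_{T\Xi^0}=\sqrt2f,\qquad h_{nS}=h_{S\Xi^0}=-\sqrt{2/3}\,d.
\end{gathered}
\label{weak}
\end{equation}
Let us evaluate the combination
\begin{equation}
Z^\eta=F^\eta(\Xi^0\to\Sigma^0)-\sqrt3\,F^\eta(\Xi^0\to\Lambda)
=2F^\eta(\Xi^0\to T)
\end{equation}
for each kind of intermediate state.

A {\em singlet} has strangeness $-1$ and emits a photon only by turning into
$S$. It therefore contributes neither to $Z^\eta$ nor to the charged decays,
whatever its mass and couplings. The same is true of the leading
parity-violating chiral counterterm, which has the flavour structure of singlet
exchange \cite{JLMS,Shi22}.

For the {\em ground-state octet} define $\Theta_{ji}=h_{ji}/(m_j-m_i)$, with
physical masses. Eq.~(\ref{pole}) then reads $F^+=C\Theta-\Theta C$. This
commutator vanishes between states with equal eigenvalues of $C$. Hence the
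ground states also contribute neither to $Z^+$ nor to the charged decays, for
any masses and any $d$, $f$. This property was found by Bos et al.~\cite{Bos}.
(It is not seen in Eq.~(17) of ref.~\cite{BH}, where the denominators contain
only the external masses.)

For an {\em excited octet} with excitation energy $\Delta$ we use the pole
factors $P_1=1/(\Delta-\delta)$ and $P_2=1/(\Delta+\delta)$, where
$\delta=190$~MeV is the mass splitting per unit of strangeness \cite{Zen06}.
Then $F^\eta=P_1Ch+\eta P_2hC$, and Eq.~(\ref{weak}) gives
\begin{equation}
F^\eta(\Sigma^+\to p)=(d-f)C_p(P_1+\eta P_2),\qquad
Z^\eta=-2\sqrt2\,fC_n(P_1+\eta P_2).
\label{octet}
\end{equation}
The pole factors and the overall strength of the couplings cancel in the ratio.
Adding the three kinds of contributions, we obtain for each parity
\begin{equation}
\boxed{\;\sqrt3\,F^\eta(\Xi^0\to\Lambda)=F^\eta(\Xi^0\to\Sigma^0)
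+\sqrt2\,\rho_\eta\,F^\eta(\Sigma^+\to p)\;}
\label{sumrule}
\end{equation}
where
\begin{equation}
\rho_\eta=-\frac{C_n}{C_p}\,\frac{2f}{f-d}.
\label{rho}
\end{equation}
If several excited octets of parity $\eta$ contribute, the numerator and the
denominator of Eq.~(\ref{rho}) are each summed with the weights $P_1+\eta P_2$.

For $W$-exchange one has $f=-d$, which is the assumption made in
refs.~\cite{Orsay,Zen00}. Then $\rho_\eta=-C_n/C_p$ contains no weak parameter
and is measured in photoproduction. For $N(1535)$, eta photoproduction gives
$\sigma_n/\sigma_p\approx2/3$ with dominantly isovector excitation \cite{Krusche}.
For the Roper resonance $N(1440)$, the helicity amplitudes are
$A^p_{1/2}=-0.065\pm0.015$ and $A^n_{1/2}=0.045\pm0.010$ in GeV$^{-1/2}$, with
the ranges of ref.~\cite{PDG} read as errors. If the lowest octets dominate,
\begin{equation}
\rho_-\approx\sqrt{2/3}\approx0.82,\qquad \rho_+=0.69\pm0.22 .
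\label{rhoexp}
\end{equation}
The BH ratio $f/d=-1.33$ for the $1/2^-$ octet would raise $\rho_-$ only to
$0.94$. The sign of $C_n/C_p$ is essential here. BH fitted radiative widths,
which do not fix it, and their Eq.~(A.8) corresponds to $C_n/C_p=+0.63$ for
$N(1535)$.

Eq.~(\ref{sumrule}) may be checked against the quark-model weights in Table~1
of ref.~\cite{Zen00}. The singlet weights cancel in it. The lower octet
satisfies it with $\rho_-=(2+K/3)/(2+K)=0.74$, where $K=1.25$ is the oscillator
parameter used there. The totals satisfy it with $\rho_-=1$, so this special
case is implicit in refs.~\cite{Orsay,Zen00}. All the above estimates obey
$|\rho_\eta|\le1$.

\section{Size of absorptive contributions}

The imaginary parts of $a$ and $b$ come from a nonleptonic decay followed by
radiative capture of the pion. They have been calculated before
\cite{Farrar,KS,JLMS,Neufeld,HTV,Shi22}. We give them in closed form so that
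the numbers used below can be checked.

Let $M$ and $M'$ be the initial and final baryon masses. The intermediate
baryon and pion have masses $m$, $\mu$, charges $Q_B$, $Q_\pi$, energies $E$,
$\omega$, and momentum $q$. Let $w^-$ and $w^+$ be the usual $s$- and $p$-wave
nonleptonic amplitudes in units of $G_Fm_{\pi^+}^2$, and let $g$ be the
pseudoscalar strong coupling. We treat the capture in the Born approximation
and neglect anomalous moments. The standard one-loop dipole amplitude
\cite{Lavoura} is then
\begin{equation}
-\eta\,\frac{g\,w^\eta m_{\pi^+}^2}{16\pi^2}\int dx\,dy\left[
Q_B\frac{(1-z)m-z\ell}{D(\mu,m)}-Q_\pi\frac{z(m-\ell)}{D(m,\mu)}\right],
\label{loop}
\end{equation}
where $x$, $y$ and $z=1-x-y$ are nonnegative, $\ell=\eta xM+yM'$, and
\[
D(m_1,m_2)=zm_1^2+(1-z)m_2^2-z(xM^2+yM'^2)-i0 .
\]
To get the imaginary part we replace $1/D$ by $\pi\delta(D)$. The $x$ integral
at fixed $z$ gives a factor $1/[z(M^2-M'^2)]$. The limits of $z$ are
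$(E\pm q)/M$ in the first term and $(\omega\pm q)/M$ in the second. With
$I^+={\rm Im}\,a$ and $I^-={\rm Im}\,b$ the result is
\begin{align}
I^\eta&=\frac{-\eta\,m_{\pi^+}^2}{16\pi(M^2-M'^2)}
\sum_{\rm channels}g\,w^\eta\,Y^\eta,\qquad
Y^\eta=Q_BX_B-Q_\pi X_\pi,\label{abs}\\
X_B&=\frac{2q}{M}\left[\frac{m^2-\mu^2-\eta M'\omega}{M'+\eta M}-m\right]
+\left[m-\frac{m^2}{M'+\eta M}\right]\ln\frac{E+q}{E-q},\nonumber\\
X_\pi&=\frac{2q}{M}\left[m-\frac{m^2-\mu^2+\eta M'E}{M'+\eta M}\right]
-\frac{\mu^2}{M'+\eta M}\ln\frac{\omega+q}{\omega-q}.\nonumber
\end{align}

The relative sign of $I^+$ and $I^-$ can be verified near threshold. There the
capture amplitude for a charged pion is proportional to
$\sigma\cdot\epsilon^*+(q/\mu)(\sigma\cdot\hat k)(\hat q\cdot\epsilon^*)$.
Multiplying by the nonleptonic amplitude $s-p\,\sigma\cdot\hat q$ and averaging
over $\hat q$ gives $[s+(qp/3\mu)\,\sigma\cdot\hat n]\,\sigma\cdot\epsilon^*$,
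where $\hat n=-\hat k$. In a radiative decay the polarization of the final
baryon along $\hat n$ is $-\alpha$ \cite{PDG}. Thus $I^+I^-$ and $sp$ have
opposite signs, as in Eq.~(\ref{abs}).

The numbers are collected in Table~1. We use $g_{\pi NN}=13.1$ and the
Goldberger--Treiman value $g_{\pi\Lambda\Sigma}=11.5$. The $\Sigma^+$
nonleptonic amplitudes are the experimental ones listed in ref.~\cite{Zen06}.
Those of $\Lambda$ and $\Xi^-$ follow from their partial widths and their
asymmetries, $0.747$ and $-0.39$ \cite{PDG}. For $\Xi^0$ the only open channel
is $\Lambda\pi^0$, for which $Q_B=Q_\pi=0$, so its amplitudes are real.

\medskip
\noindent Table 1

\noindent Absorptive parts from Eq.~(\ref{abs}). $Y^\pm$ and $I^\pm$ are in MeV.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
process&channel&$g$&$w^+$&$w^-$&$Y^+$&$Y^-$&$I^+$&$I^-$\\
\hline
$\Lambda\to n\gamma$&$p\pi^-$&18.53&11.65&1.39&4.47&345.4&$-1.03$&9.52\\
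\hline
$\Sigma^+\to p\gamma$&$n\pi^+$&18.53&18.7&0.06&$-14.66$&$-418.5$&&\\
&$p\pi^0$&13.1&11.7&$-1.44$&7.94&113.4&&\\
&total&&&&&&2.80&$-1.89$\\
\hline
$\Xi^-\to\Sigma^-\gamma$&$\Lambda\pi^-$&11.5&$-6.5$&1.99&6.40&306.0&0.59&8.67\\
\hline
\end{tabular}
\end{center}

Eq.~(\ref{obs}) may be rewritten as
\begin{equation}
N(1\pm\alpha)=(F^+\pm F^-)^2+(I^+\pm I^-)^2 .
\label{hel}
\end{equation}
Dropping the first term gives, for the branching ratios ${\cal B}$,
\begin{equation}
{\cal B}\,(1+\alpha)\ge
\begin{cases}
0.49\cdot10^{-3}&\text{for }\Lambda\to n\gamma,\\
0.14\cdot10^{-3}&\text{for }\Xi^-\to\Sigma^-\gamma .
\end{cases}
\label{unit}
\end{equation}
These limits do not involve the pole model. With the measured rate the first
gives $\alpha(\Lambda\to n\gamma)\ge-0.42$, close to the lower limit $-0.43$ of
refs.~\cite{Shi22,Shi25}. It excludes the value $-0.87$ implied by the
amplitudes of ref.~\cite{Zen00}. By the second, the prediction
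$\alpha(\Xi^-\to\Sigma^-\gamma)=-0.716\pm0.033$ of ref.~\cite{Chen} would need
nearly four times the measured rate. Both conclusions survive if the absorptive
parts are lowered by 20\% and the rates are raised by two standard deviations.
The lower limits on $\alpha$ are then $-0.68$ and $-0.48$.

\section{Sign and size of the $\Xi^0\to\Lambda\gamma$ asymmetry}

The data \cite{PDG,BESL,BESS} are given in Table~2. They are those used in
ref.~\cite{Chen}, except for $\Xi^0\to\Sigma^0\gamma$. For that decay
ref.~\cite{Chen} uses only the BESIII values ${\cal B}=3.69(24)\cdot10^{-3}$ and
$\alpha=-0.807(96)$ \cite{BESXS}. We average them with the more precise earlier
values $3.33(10)\cdot10^{-3}$ and $-0.69(6)$ \cite{Shi25}.

\medskip
\noindent Table 2

\noindent Data, and the conversion factor $c=N/(10^3{\cal B})$ from
Eq.~(\ref{obs}).
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
process&$\tau$ ($10^{-10}$ s)&$k$ (MeV)&$c$ (MeV$^2$)&$10^3{\cal B}$&$\alpha$\\
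\hline
$\Sigma^+\to p\gamma$&0.8018&224.6&182.5&0.996(28)&$-0.69(5)$\\
$\Xi^0\to\Lambda\gamma$&2.90&184.1&91.6&1.24(7)&$-0.72(5)$\\
$\Xi^0\to\Sigma^0\gamma$&2.90&116.5&361.1&3.38(9)&$-0.72(5)$\\
$\Lambda\to n\gamma$&2.617&162.2&148.4&0.832(66)&$-0.16(11)$\\
$\Xi^-\to\Sigma^-\gamma$&1.639&118.4&609.0&0.127(23)&$1.0(1.3)$\\
\hline
\end{tabular}
\end{center}

Eq.~(\ref{hel}) determines $F^+$ and $F^-$ up to a common sign and an
interchange. In each of the first three decays they have opposite signs, and
their moduli are (in MeV)
\begin{equation}
\begin{array}{lcc}
&\text{larger}&\text{smaller}\\
\Sigma^+\to p\gamma&12.17\pm0.25&4.72\pm0.45\\
\Xi^0\to\Sigma^0\gamma&32.15\pm0.65&13.67\pm1.17\\
\Xi^0\to\Lambda\gamma&9.81\pm0.32&4.17\pm0.37
\end{array}
\label{moduli}
\end{equation}

Let us first assume only that $|\rho_\pm|\le1$. We use the first two lines of
Eq.~(\ref{moduli}) and the $\Xi^0\to\Lambda\gamma$ rate, but not its asymmetry.
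Let $u$ and $v$ be the values of $\sqrt3F^\eta(\Xi^0\to\Lambda)$ for the parities
in which the $\Xi^0\to\Sigma^0\gamma$ amplitude is larger and smaller,
respectively. Each is counted as positive when it has the sign of that
amplitude. Then
\begin{equation}
\alpha(\Xi^0\to\Lambda\gamma)=-\frac{2uv}{u^2+v^2},\qquad
\sqrt{u^2+v^2}=\sqrt{3N}=18.46\pm0.52~{\rm MeV}.
\label{uv}
\end{equation}

Suppose that the larger amplitudes of $\Sigma^+\to p\gamma$ and
$\Xi^0\to\Sigma^0\gamma$ had different parities. Eq.~(\ref{sumrule}) would give
$u\ge32.15-\sqrt2\cdot4.72=25.5$~MeV, which exceeds the limit set by
Eq.~(\ref{uv}) by more than six standard deviations. The parities are therefore
the same, and
\begin{equation}
u\ge32.15-\sqrt2\cdot12.17=14.94,\qquad
v\ge13.67-\sqrt2\cdot4.72=6.99 .
\label{limits}
\end{equation}
Both are positive, so {\em the asymmetry is negative}. (For the central values
this argument for the sign works as long as $|\rho_\pm|<1.8$.) Furthermore,
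Eqs.~(\ref{uv}) and (\ref{limits}) confine $v$ to the interval from $6.99$ to
$10.84$~MeV. There $v<u$, so $|\alpha|$ increases with $v$. The two ends give
\begin{equation}
-0.95\pm0.05\;\le\;\alpha(\Xi^0\to\Lambda\gamma)\;\le\;-0.70\pm0.11 .
\label{bound}
\end{equation}
No mass or coupling of $\Lambda(1405)$ enters this result.

For a definite estimate we take the common value $\rho_+=\rho_-=0.82$, which is
consistent with both numbers in Eq.~(\ref{rhoexp}). The two terms of the sum
rule must interfere destructively, since otherwise $u>32$~MeV. Hence
$u=18.04$~MeV and $v=8.20$~MeV, i.e.
\begin{equation}
\begin{aligned}
\alpha(\Xi^0\to\Lambda\gamma)&=-0.75\pm0.09\pm0.12,\\
{\cal B}(\Xi^0\to\Lambda\gamma)&=(1.43\pm0.07\pm0.46)\cdot10^{-3}.
\end{aligned}
\label{pred}
\end{equation}
The first errors are propagated from the data. The second come from varying
$\rho_+$ and $\rho_-$ independently by $0.2$. The measured rate has served here
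only to choose among discrete solutions.

The sum rule can also be solved for $\Sigma^+\to p\gamma$, with the two $\Xi^0$
decays as input. These are the decays which fix the counterterm in
ref.~\cite{Shi22}. For the same discrete solution the moduli are $13.07$ and
$5.56$~MeV. With Table~1, and with experimental errors only, this gives
\begin{equation}
\alpha(\Sigma^+\to p\gamma)=-0.73\pm0.11,
\end{equation}
to be compared with about $-0.3$ in ref.~\cite{Shi22} and $-0.69\pm0.05$ in
experiment. Finally, all three lines of Eq.~(\ref{moduli}) together give
$\rho=0.88\pm0.05$ for the larger amplitudes and $\rho=0.97\pm0.22$ for the
smaller ones, in agreement with the photoproduction values.

\section{Estimates of rates and asymmetries for all five decays}

We now keep only the states of refs.~\cite{BH,Zen00}, all with $f=-d$. These are
the ground-state octet, the Roper octet ($\Delta=480$~MeV), the $1/2^-$ octet
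($\Delta=570$~MeV), and the $1/2^-$ singlet ($m_1=1405$~MeV). Once $\rho_\pm$ are
fixed, each multiplet enters through one product of couplings. There are thus
four parameters, for which we may take $F^\pm(\Sigma^+\to p)$ and
$F^\pm(\Xi^0\to\Lambda)$.

The $\Xi^0\to\Sigma^0\gamma$ amplitudes follow from the sum rule, and
$F^\pm(\Xi^-\to\Sigma^-)=0$ because $d+f=0$. For $\Lambda\to n\gamma$ we insert
$\Lambda=(S-\sqrt3\,T)/2$ into Eq.~(\ref{pole}). An excited octet contributes
\begin{equation}
O^\eta=-\frac{2dC_n}{\sqrt6}(P_1+2\eta P_2)
=\frac{\rho_\eta}{\sqrt6}\,\frac{P_1+2\eta P_2}{P_1+\eta P_2}\,
F^\eta(\Sigma^+\to p)
\end{equation}
to $\Xi^0\to\Lambda\gamma$, and $-O^\eta$ to $\Lambda\to n\gamma$. The remaining
contributions to these two decays are in the ratio $1:-r_\eta$. For the singlet
$r_-$ is the ratio of the two pole factors (cf.\ ref.~\cite{Zen20}), and for the
ground states $r_+=\Theta_{nS}/\Theta_{S\Xi^0}$:
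\begin{equation}
\begin{aligned}
r_-&=\frac{m_1-m_\Xi}{m_1-m_n}=0.194,\\
r_+&=\frac{m_\Xi-m_\Lambda}{2}
\left[\frac{3}{m_\Sigma-m_n}-\frac{1}{m_\Lambda-m_n}\right]=0.615 .
\end{aligned}
\end{equation}
Consequently
\begin{equation}
F^\eta(\Lambda\to n)=-O^\eta-r_\eta\left[F^\eta(\Xi^0\to\Lambda)-O^\eta\right].
\label{lambda}
\end{equation}

We set $\rho_\pm=0.82$ and fix the four parameters by a linearized least-squares
adjustment of the amplitudes (\ref{moduli}) to the sum rule. The data on
$\Lambda\to n\gamma$ and $\Xi^-\to\Sigma^-\gamma$ are not used in this
adjustment. Taking the larger amplitudes to be parity conserving, we have
$O^+=5.34$~MeV and $O^-=0$, and we obtain Table~3.

\medskip
\noindent Table 3

\noindent The four-parameter description. Amplitudes are in MeV, and the fitted
ones are in bold type. The last column gives the deviations of ${\cal B}$ and
$\alpha$ from Table~2 in units of the experimental error.
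\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
process&$a$&$b$&$10^3{\cal B}$&$\alpha$&deviations\\
\hline
$\Sigma^+\to p\gamma$&$\mathbf{12.25}+2.80i$&$\mathbf{-4.83}-1.89i$
&1.013&$-0.698$&$+0.60,\,-0.15$\\
$\Xi^0\to\Lambda\gamma$&$\mathbf{-10.15}$&$\mathbf{4.37}$
&1.333&$-0.726$&$+1.33,\,-0.13$\\
$\Xi^0\to\Sigma^0\gamma$&$-31.79$&$13.17$&3.278&$-0.707$&$-1.13,\,+0.25$\\
$\Lambda\to n\gamma$&$4.19-1.03i$&$-0.85+9.52i$&0.741&$-0.243$&$-1.38,\,-0.75$\\
$\Xi^-\to\Sigma^-\gamma$&$0.59i$&$8.67i$&0.124&$+0.135$&$-0.13,\,-0.67$\\
\hline
\end{tabular}
\end{center}

With experimental errors alone, $\chi^2=6.4$ for ten data and four parameters.
The small $\Lambda\to n\gamma$ asymmetry has a simple origin. The two $1/2^-$
octet diagrams cancel, and the singlet pole lies five times further from the
neutron than from $\Xi^0$. The decay is therefore dominated by its absorptive
part, which is almost purely parity violating.

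Let us now see how these results depend on the choices made. The singlet mass
matters little. With $m_1=1520$~MeV, as preferred in ref.~\cite{Zen00}, only
$\Lambda\to n\gamma$ changes, to ${\cal B}=0.75\cdot10^{-3}$ and $\alpha=-0.29$,
and $\chi^2=6.9$. Taking the larger amplitudes to be parity violating gives
${\cal B}=0.67\cdot10^{-3}$ and $\alpha=-0.27$ for this decay, and
$\chi^2=11.2$. This second solution is not excluded.

The value of $\chi^2$ is sensitive to $\rho_+$, for which the decays require
$0.88\pm0.05$ while photoproduction gives only $0.69\pm0.22$. One may prefer to
count $\rho_+$ as a fifth parameter and its measured value as an eleventh datum.
Table~3 then corresponds to $\chi^2=6.8$, again for six degrees of freedom.

For $f=-d$, using physical masses in the octet pole factors leaves the sum rule
intact and multiplies $\rho_\eta$ by
\[
\frac{(m_{\Lambda^*}-m_\Xi)^{-1}+\eta\,(m_{\Xi^*}-m_\Lambda)^{-1}}
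{(m_{N^*}-m_\Sigma)^{-1}+\eta\,(m_{\Sigma^*}-m_p)^{-1}} .
\]
For $1/2^-$ masses $(N^*,\Lambda^*,\Sigma^*,\Xi^*)=(1535,1670,1750,1830)$~MeV
\cite{Zen00} this factor is $0.85$. For Roper masses
$(1440,1600,1660,1790)$~MeV, the last taken from the Gell-Mann--Okubo formula,
it is $0.93$. Both shifts are covered by the second errors in Eq.~(\ref{pred}).

A larger effect appears if the measured anomalous magnetic moments are used in
the ground-state poles. For the first four decays of Table~3 these poles are
then proportional to $(0.49,\,-2.61,\,-6.60,\,1.48)$. The Roper terms are
proportional to $(1,\,0.532\rho_+,\,-0.494\rho_+,\,-0.532\rho_+)$. Matching the
sum to Eq.~(\ref{moduli}) requires $\rho_+=0.40$, which is $1.3$ standard
deviations below the photoproduction value. The amplitude $F^+(\Lambda\to n)$
moves only from $4.2$ to $4.6$~MeV, and the parity-violating sum rule is not
affected.

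We have not calculated the real parts of meson loops, singlet--octet mixing, or
other $SU(3)$ breaking in the vertices. These effects are not included in the
errors quoted, and they may amount to a few MeV. The agreement in Table~3 is
therefore closer than the model can guarantee. A correction of 1~MeV to $v$
shifts the asymmetry in Eq.~(\ref{pred}) by $0.06$. By Eq.~(\ref{limits}), at
least 7~MeV would be needed to reverse its sign.

\section{Summary}

The amplitudes of the chiral pole model obey the sum rule (\ref{sumrule}) for
any set of $SU(3)$ singlets and any ground-state couplings. For
$|\rho_\pm|\le1$ it forces the $\Xi^0\to\Lambda\gamma$ asymmetry to be large and
negative. With the photoproduction value of its coefficient it gives
$-0.75\pm0.09\pm0.12$, in place of the earlier estimate $\approx-1$.

With the absorptive parts included, the model describes the five observed
decays with four fitted parameters. In particular, it reproduces both the large
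$\Sigma^+\to p\gamma$ asymmetry and the small $\Lambda\to n\gamma$ asymmetry.
For the poorly measured $\Xi^-\to\Sigma^-\gamma$ asymmetry it gives about
$+0.14$. The value $-0.72$ obtained in ref.~\cite{Chen} conflicts with the
unitarity limit (\ref{unit}) at the measured rate.

\begin{thebibliography}{99}
\bibitem{Hara} Y. Hara, Phys. Rev. Lett. 12 (1964) 378.
\bibitem{PDG} Particle Data Group, Review of Particle Physics, Phys. Rev. D110
(2024) 030001; WRHD averages from the 2026 edition, as listed in
ref.~\cite{Chen}.
\bibitem{LZ} J. Lach and P. \.Zenczykowski, Int. J. Mod. Phys. A10 (1995) 3817.
\bibitem{Shi25} R.-X. Shi, Z. Jia, L.-S. Geng, H. Peng, Q. Zhao and X. Zhou,
Chin. Phys. Lett. 42 (2025) 032401.
\bibitem{Orsay} M. B. Gavela et al., Phys. Lett. B101 (1981) 417.
\bibitem{BH} B. Borasoy and B. R. Holstein, Phys. Rev. D59 (1999) 054019,
hep-ph/9902431.
\bibitem{Zen00} P. \.Zenczykowski, hep-ph/9911267.
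\bibitem{NA48} J. R. Batley et al., Phys. Lett. B693 (2010) 241.
\bibitem{BESXL} BESIII Collaboration, Sci. Bull. 70 (2025) 454.
\bibitem{BESL} BESIII Collaboration, Phys. Rev. Lett. 129 (2022) 212002.
\bibitem{Zen06} P. \.Zenczykowski, Phys. Rev. D73 (2006) 076005.
\bibitem{Shi22} R.-X. Shi, S.-Y. Li, J.-X. Lu and L.-S. Geng, Sci. Bull. 67
(2022) 2298.
\bibitem{Chen} K. Chen, L. Qiu, J. Sun, Z.-P. Xing and R. Zhu,
arXiv:2608.03248.
\bibitem{Farrar} G. R. Farrar, Phys. Rev. D4 (1971) 212.
\bibitem{KS} Ya. I. Kogan and M. A. Shifman, Sov. J. Nucl. Phys. 38 (1983) 628.
\bibitem{JLMS} E. Jenkins, M. Luke, A. V. Manohar and M. J. Savage, Nucl. Phys.
B397 (1993) 84.
\bibitem{Bos} J. W. Bos, D. Chang, S. C. Lee, Y. C. Lin and H. H. Shih, Phys.
Rev. D54 (1996) 3321.
\bibitem{Krusche} B. Krusche and S. Schadmand, Prog. Part. Nucl. Phys. 51
(2003) 399, nucl-ex/0306023.
\bibitem{Neufeld} H. Neufeld, Nucl. Phys. B402 (1993) 166.
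\bibitem{HTV} X.-G. He, J. Tandean and G. Valencia, Phys. Rev. D72 (2005)
074003.
\bibitem{Lavoura} L. Lavoura, Eur. Phys. J. C29 (2003) 191.
\bibitem{BESS} BESIII Collaboration, Phys. Rev. Lett. 130 (2023) 211901.
\bibitem{BESXS} BESIII Collaboration, arXiv:2512.03877.
\bibitem{Zen20} P. \.Zenczykowski, Acta Phys. Polon. B51 (2020) 2111.
\end{thebibliography}
\end{document}
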